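\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Turning points on the Lieb lattice:\\ a complete list of types and their bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the turning points of positive localized solutions of the cubic--quintic Allen--Cahn equation on the Lieb lattice. For weak coupling we prove that, apart from those of small-amplitude solutions, they fall into exactly 43 asymptotic types. Nineteen types end stable branches, and the other 24 occur only as switchbacks. The known active-cell approximation captures eight of the nineteen, and one of its six cells corresponds to no type. Our formulas for the turning points and the critical eigenvalue hold on every graph of bounded degree, with errors independent of the size and shape of the pattern. We then show that no finite list of parameter values can be exact. On any periodic lattice of dimension at least two, and at any coupling, a saddle-node that ends a stable branch inside the pinning region is the end point of an interval in which such saddle-nodes are dense.
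\end{abstract}

\section{Introduction}

Localized solutions of bistable systems often lie on curves that fold back and forth across a parameter interval, the pinning region \cite{Pomeau,Woods}. On a lattice this homoclinic snaking is caused by discreteness, which locks fronts in place \cite{Keener}. At weak coupling, arbitrary arrangements of the two stable states persist, uniformly in the size of the network, as long as the parameter stays away from the ends of the bistable range \cite{MacKay}. The turning points lie near those ends, where this continuation breaks down.

On a chain, snaking and isolas have been explained by spatial dynamics \cite{BS1,Bramburger}, and the stability of the solutions has been analysed in \cite{Ruan}. Rings are treated in \cite{Tian}. In the plane, computations show turning points at many different parameter values, together with isolas and switchbacks \cite{Taylor}. Kusdiantara and Susanto \cite{KS} approximated these values by a formal reduction to a single active cell. The closest rigorous work is that of Bramburger and Sandstede \cite{BS2}, who used blow-up and Lyapunov--Schmidt reduction on the square lattice. Their theorem concerns $D_4$-symmetric square patches up to a given size. The admissible coupling depends on that size, and a family of folds is excluded.

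The Lieb lattice is the square lattice with an extra site on every bond. Kusdiantara, Akbar, Nuraini, Gunara and Susanto \cite{Lieb} computed its site-centred and bond-centred snakes. As their main result they sorted the saddle-node bifurcations into six types, each described by an active-cell equation, and they approximated the critical eigenvalue in the same way. The list was read off from numerical profiles and has no error estimate. Switchbacks, that is, turning points without a change of stability, were observed but not classified.

The main results of the present work are the following.
\begin{enumerate}
\item On a graph of bounded degree, below a coupling threshold that depends only on the degree bound, every finite pattern carries exactly one stable branch. Both its ends are nondegenerate saddle-nodes (Theorem~\ref{thm:branch}).
\item Every turning point with at least one excited site, stable or not, is located by an explicit formula with a uniform error (Theorem~\ref{thm:location}). On the Lieb lattice this gives exactly 43 types, of which 19 end stable branches (Theorem~\ref{thm:lieb}).
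\item In two or more dimensions the turning points are dense in intervals (Theorem~\ref{thm:bands}). This result does not require weak coupling, and we know of no earlier statement of its kind for snaking.
\end{enumerate}
The scalings $\mu\sim c^{2/3}$ and $1-\mu\sim c$ behind the first two results are known from \cite{KS,BS2}. Uniformity in the pattern comes from examining the equation at a site where the null vector is largest, so that the competing sites never have to be resolved.

Section~\ref{sec:model} sets up the model, and Sec.~\ref{sec:branch} constructs the stable branches. The saddle-node bifurcations and the critical eigenvalue are analysed in Sec.~\ref{sec:saddle}. Section~\ref{sec:bands} treats the density of turning points, and Sec.~\ref{sec:concl} concludes.

\section{Mathematical model and uniform solutions}\label{sec:model}

Let $V$ be the vertex set of an infinite connected graph with degrees $d_x\le D$. We write $y\sim x$ for neighbours and consider
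\begin{equation}\label{eq:ac}
\frac{du_x}{dt}=F(u,\mu)_x:=c\sum_{y\sim x}(u_y-u_x)+f(\mu,u_x),\qquad f(\mu,u)=-\mu u+2u^3-u^5,
\end{equation}
with $c>0$. The sum is the graph Laplacian $\Delta u_x$. The Lieb lattice consists of the \emph{corner sites} $\mathbb Z^2$, of degree 4, and the \emph{edge sites} at the midpoints of the unit bonds, of degree 2. The former are the sites $A$ of \cite{Lieb}, and the latter are the sites $B$ and $C$.

For $0<\mu<1$ the nonnegative uniform solutions are $0$ and $U_{1,2}=(1\pm\sqrt{1-\mu})^{1/2}$, of which $0$ and $U_1$ are stable. We put
\[
\gamma(\mu,u)=\partial_uf=-\mu+6u^2-5u^4,\qquad f''(u)=\partial_u^2f=12u-20u^3 .
\]

A \emph{state} is a nonzero nonnegative solution $u\in\ell^2(V)$ of $F(u,\mu)=0$. By connectedness it is positive. Its \emph{pattern} is the finite set $S=\{x:u_x>3/4\}$ of excited sites. The linearization $\cL=c\Delta+\gamma(\mu,u)$ is self-adjoint, and its essential spectrum lies in $(-\infty,-\mu]$. The \emph{critical eigenvalue} $\lambda$ is the top of its spectrum. Since $-d_x=\langle\Delta 1_x,1_x\rangle$ and $\Delta\le0$,
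\begin{equation}\label{eq:rayleigh}
\sup_x\gamma(\mu,u_x)-Dc\le\lambda\le\sup_x\gamma(\mu,u_x).
\end{equation}
A state is \emph{stable} if $\lambda<0$, \emph{semistable} if $\lambda\le0$, and \emph{singular} if $\cL$ is not invertible. Every turning point or bifurcation point is singular. By the Perron--Frobenius theorem, a singular state with $\mu>0$ is semistable exactly when it has a positive null vector, and the kernel is then one-dimensional.

A singular state with $\mu>0$ is a \emph{saddle-node} if the kernel is spanned by one vector $\phi$, with
\[
\langle u,\phi\rangle\ne0,\qquad B:=\sum_xf''(u_x)\phi_x^3\ne0 .
\]
The nearby solutions then form a curve $(u(s),\mu(s))$ \cite{CR}, with
\begin{equation}\label{eq:CR}
u'(0)=\phi,\qquad\mu'(0)=0,\qquad\mu''(0)=B/\langle u,\phi\rangle,
\end{equation}
and the eigenvalue passing through zero has derivative $B/\langle\phi,\phi\rangle$.

In Secs.~\ref{sec:model}--\ref{sec:saddle} we assume $c\le c_0$. The threshold $c_0$ and all constants depend only on $D$, unless stated otherwise. We write
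\[
\eps=c^{1/3},\qquad\delta=c^{1/2},
\]
and $\partial S$ denotes the set of sites outside $S$ that have a neighbour in $S$.

\begin{lemma}\label{lem:basic}
(i) A state with empty pattern has $\lambda>0$.

(ii) A state with nonempty pattern satisfies $c^{2/3}\le\mu\le1$ and $u\le\sqrt2$, and $u_z\ge c/2$ on $\partial S$. In particular $f(\mu,u_z)=O(c)$ at every site.

(iii) If $\mu>0$, a solution that vanishes at infinity and exceeds $-\sqrt{\mu/2}$ is nonnegative.
\end{lemma}

\begin{proof}
(i) We have $u\gamma-f=4u^3(1-u^2)$, so $\langle\cL u,u\rangle=4\sum u_x^4(1-u_x^2)>0$.

(ii) At the maximum of $u$ we have $f\ge0$, that is, $(1-u^2)^2\le1-\mu$. Hence $\mu\le1$. At $z\in\partial S$ the equation gives $(\mu+Dc)u_z\ge u_z^3+3c/4$. Therefore $u_z\ge c/2$ and $\mu+Dc\ge3(3c/8)^{2/3}>\frac32c^{2/3}$. It follows that $\mu\ge c^{2/3}$, and then $u\le\sqrt2$.

(iii) At a negative minimum we would have $\Delta u\ge0$ and $f>0$.
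\end{proof}

\section{Localized solutions and their stable branches}\label{sec:branch}

We first show that singular states occur only in two parameter windows.

\begin{lemma}\label{lem:window}
Let $u$ be a singular state with nonempty pattern $S$, and let $x$ be a site where a null vector $\phi$ has largest modulus. Then $\gamma(\mu,u_x)=O(c)$, and either $x\notin S$ and $\mu=O(\eps^2)$ (\emph{lower} case), or $x\in S$ and $1-\mu=O(c)$ (\emph{upper} case). Any state with nonempty pattern satisfies
\begin{align}
\mu=O(\eps^2)&\ \Longrightarrow\ u=O(\eps)\text{ off }S,\quad u=\sqrt2+O(\eps^2)\text{ on }S,\label{eq:sizeL}\\
1-\mu=O(c)&\ \Longrightarrow\ u=O(c)\text{ off }S,\quad u=1+O(\delta)\text{ on }S.\label{eq:sizeU}
\end{align}
\end{lemma}

\begin{proof}
The equation $\cL\phi=0$ at $x$ gives $|\gamma(\mu,u_x)|\le2Dc$. Hence $4u_x^3(1-u_x^2)=u_x\gamma-f=O(c)$. So $u_x=O(\eps)$ if $x\notin S$, and $u_x=1+O(c)$ if $x\in S$. The bounds on $\mu$ follow from $\mu=6u_x^2-5u_x^4+O(c)$. Both implications follow from $f=O(c)$, with $f$ written as $u^3(2-u^2)-\mu u$ and as $u[1-\mu-(1-u^2)^2]$, respectively.
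\end{proof}

\begin{theorem}\label{thm:branch}
For every finite nonempty $S\subset V$, the semistable states with pattern $S$ form a single arc, which is a graph over an interval $[\mu_-(S),\mu_+(S)]$ containing $1/2$. The interior points of the arc are stable. Its ends are a lower and an upper saddle-node.
\end{theorem}

\begin{proof}
\emph{Nondegeneracy.} Let $u$ be semistable and singular, with null vector $\phi>0$. Then $\langle u,\phi\rangle>0$.

In the lower case $\gamma=-8+O(\eps^2)$ on $S$, so $\phi_z\le c\sum_{y\sim z}\phi_y$ for $z\in S$. Cubing and summing gives $\sum_S\phi^3\le Cc^3\sum_{\partial S}\phi^3$. Now $f''\ge0$ off $S$, $f''\ge c/2$ on $\partial S$, and $f''$ is bounded. Hence $B>0$.

In the upper case $\gamma=-1+O(c)$ off $S$, which gives $\sum_{V\setminus S}\phi^3\le Cc^3\sum_S\phi^3$ in the same way. Since $f''=-8+O(\delta)$ on $S$, we get $B<0$.

\emph{Compactness.} By \eqref{eq:rayleigh}, a semistable state has $\gamma(\mu,u_z)\le Dc$ everywhere. It therefore never takes the value $3/4$, because $\gamma(\mu,3/4)>3/4$. Off $S$ the same inequality gives $3u_z^2\le\mu+Dc$, and so $f(\mu,u_z)\le-\mu u_z/4$. Thus $u_z\le4D\eps\max_{y\sim z}u_y$, and
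\[
u_z\le\sqrt2\,(4D\eps)^{\dist(z,S)} .
\]
At most $|S|D^j$ sites lie at distance $j$ from $S$, so the right-hand side is in $\ell^2$. Hence the set $\mathcal M$ of semistable pairs $(u,\mu)$ with pattern $S$ is compact in $\ell^2\times\mathbb R$.

\emph{The slice $\mu=1/2$.} Here $f=O(c)$ and $\gamma\le Dc$ force $u=U_11_S+O(c)$ in $\ell^\infty$. For a small fixed $r$, the map $u\mapsto u-F(u,\frac12)/\gamma(\frac12,U_11_S)$ preserves the set $\{u\in\ell^2:\|u-U_11_S\|_\infty\le r\}$ and is a contraction there in both norms. Its fixed point is a stable state, by Lemma~\ref{lem:basic}(iii) and \eqref{eq:rayleigh}. So $\mathcal M$ has exactly one point with $\mu=1/2$.

\emph{Continuation.} Solutions near a point of $\mathcal M$ are states with the same pattern. Near a stable point, $\mathcal M$ is a graph over an open $\mu$-interval. By \eqref{eq:CR} and the sign of $B$, it is a half-arc extending to the right of a lower singular point, and to the left of an upper one. Each component of $\mathcal M$ is therefore a graph over a compact interval that starts in the lower window and ends in the upper window. It crosses $\mu=1/2$, so there is only one component.
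\end{proof}

By the \emph{pinning region} we mean the set of $\mu$ for which a stable state exists. By Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:branch}, at weak coupling it is the open interval $(\inf_S\mu_-(S),\sup_S\mu_+(S))$.

\section{Saddle-node bifurcation analysis}\label{sec:saddle}

\subsection{Location of the turning points}

For $0\le t\le1$ the nonnegative roots of $r^3-3r+2t=0$ are
\[
\rho_-(t)=2\sin\bigl(\tfrac13\arcsin t\bigr),\qquad\rho_+(t)=2\sin\bigl(\tfrac\pi3-\tfrac13\arcsin t\bigr).
\]
Thus $\rho_-(0)=0$, $\rho_+(0)=\sqrt3$ and $\rho_\pm(1)=1$. We attach two sets of data to a finite nonempty pattern $S$. Each involves a set $\cC$ of critical sites and a finite set $M$ of sites that sit on an unstable root.

\emph{Lower data.} For $z\notin S$, let $a_z$ be the number of neighbours of $z$ in $S$. Put $a=\max a_z$ and $\cC=\{z\notin S:a_z=a\}$. Given a finite set $M\subset V\setminus(S\cup\cC)$, let $\rho_y=\rho_+(a_y/a)$ for $y\in M$ and $\rho_y=\rho_-(a_y/a)$ otherwise. Define
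\begin{equation}\label{eq:b}
b_z=d_z-\sum_{y\sim z,\ y\notin S}\rho_y,\qquad b=\min_{z\in\cC}b_z .
\end{equation}

\emph{Upper data.} For $z\in S$, let $k_z$ be the number of neighbours of $z$ outside $S$. Put $k=\max k_z$ and $\cC=\{z\in S:k_z=k\}$. Given $M\subset S\setminus\cC$, let $\sigma_y=-1$ for $y\in M$ and $\sigma_y=1$ otherwise. Define
\begin{equation}\label{eq:beta}
\beta_z=\frac12\sum_{y\sim z,\ y\in S}\sigma_y\sqrt{k-k_y},\qquad\beta=\min_{z\in\cC}\beta_z .
\end{equation}
Both $a$ and $k$ are at least 1. We call $(a,b)$ or $(k,\beta)$ the \emph{type}.

\begin{theorem}\label{thm:location}
(i) Every singular state with nonempty pattern $S$ satisfies, for some $M$,
\begin{align}
\mu&=3(ac)^{2/3}-bc+O(c^{7/6})&&\text{in the lower case},\label{eq:lower}\\
\mu&=1-kc+\beta c^{3/2}+O(c^{7/4})&&\text{in the upper case}.\label{eq:upper}
\end{align}
The errors improve to $O(c^{4/3})$ and $O(c^2)$ if no site attaining the minimum in \eqref{eq:b} or \eqref{eq:beta} has a neighbour in $\cC$.

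(ii) If $M\neq\emptyset$, this state and all nearby solutions are unstable. In particular, $\mu_-(S)$ and $\mu_+(S)$ are given by \eqref{eq:lower} and \eqref{eq:upper} with $M=\emptyset$.

(iii) Conversely, fix $S$ and $M$ such that the minimum is attained at a single site. Then for all sufficiently small $c$ there is a saddle-node with these data.
\end{theorem}

\begin{proof}
Let $x$ be the site in Lemma~\ref{lem:window}.

\emph{Lower case.} Write $\mu=\eps^2m$, and $u_z=\eps v_z/\sqrt2$ for $z\notin S$. By \eqref{eq:sizeL}, $m$ and $v$ are bounded, and $m\ge1$. For $z\notin S$ the equation and its linearization become
\begin{gather}
v_z^3-mv_z+2a_z+\eps\Bigl(\sum_{y\sim z,\,y\notin S}v_y-d_zv_z\Bigr)=O(\eps^2),\label{eq:L}\\
\gamma(\mu,u_z)=\eps^2(3v_z^2-m)+O(\eps^4).\label{eq:gL}
\end{gather}
At $x$ we have $3v_x^2=m+O(\eps)$, and then \eqref{eq:L} gives $v_x^3=a_x+O(\eps)$. Since $m\ge1$, this forces $a_x\ge1$. With $\alpha=a_x^{1/3}$ we obtain $v_x=\alpha+O(\eps)$ and $m=3\alpha^2+O(\eps)$.

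Put $v_z=\alpha r_z$. Then $r_z>0$, and \eqref{eq:L} yields
\[
r_z^3-3r_z+2a_z/a_x=O(\eps).
\]
Because $r^3-3r+2=(r-1)^2(r+2)\ge0$, we have $a_z\le a_x$ for all $z$. So $a_x=a$ and $x\in\cC$. The same factorization gives $r_z=1+O(\eps^{1/2})$ on $\cC$. Off $\cC$ the roots are simple, so $r_z=\rho_\pm(a_z/a)+O(\eps)$. Let $M$ be the set where $\rho_+$ is taken. It is finite because $u$ decays.

For $z\in\cC$, divide \eqref{eq:L} by $v_z$. Using $r^2+2/r=3+(r-1)^2(r+2)/r$, we find
\begin{equation}\label{eq:keyL}
m=3\alpha^2+3\alpha^2(r_z-1)^2-\eps b_z+O(\eps^{3/2}).
\end{equation}
At $z=x$ the square is $O(\eps^2)$, so $b_x\le b_z+O(\eps^{1/2})$ for every $z\in\cC$. The possible values of $b_z$ form a finite set depending only on $D$. Hence $b_x=b$, which proves \eqref{eq:lower}. If $x$ has no neighbour in $\cC$, then $r_y=\rho_y+O(\eps)$ at $x$ and at all its unexcited neighbours. The error in \eqref{eq:keyL} at $x$ is then $O(\eps^2)$.

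\emph{Upper case.} Write $\mu=1-\delta^2m$, and $u_z^2=1+\delta v_z$ for $z\in S$. Divide the equation at $z\in S$ by $cu_z$. By \eqref{eq:sizeU},
\begin{equation}\label{eq:U}
m=k_z+v_z^2-\frac\delta2\sum_{y\sim z,\,y\in S}(v_y-v_z)+O(\delta^2),\qquad\gamma(\mu,u_z)=-4\delta v_z+O(\delta^2).
\end{equation}
Thus $v_x=O(\delta)$ and $m=k_x+O(\delta)$. It follows that $v_z^2=k_x-k_z+O(\delta)$ on $S$, so $k_x=k$. Moreover $v_z=O(\delta^{1/2})$ on $\cC$, and $v_z=\pm\sqrt{k-k_z}+O(\delta)$ on $S\setminus\cC$. Let $M$ be the set where the minus sign occurs. For $z\in\cC$,
\begin{equation}\label{eq:keyU}
m=k+v_z^2-\delta\beta_z+O(\delta^{3/2}).
\end{equation}
As before $\beta_x=\beta$, and the error at $x$ is $O(\delta^2)$ if $x$ has no neighbour in $\cC$. This proves (i).

\emph{Proof of (ii).} At a site of $M$, \eqref{eq:gL} and \eqref{eq:U} give $\gamma\ge\eps^2/C$ and $\gamma\ge\delta/C$, respectively. Both exceed $Dc$, so $\lambda>0$ by \eqref{eq:rayleigh}.

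\emph{Proof of (iii).} Let $x$ now denote the unique minimizing site. In the lower case put $\alpha=a^{1/3}$, $\eps=\tau^2$ and $m=3\alpha^2+\tau^2\hat m$. Introduce unknowns $\xi\in\ell^2(V)$ by
\[
u_z=\sqrt2+\tau^4\xi_z\ \text{ on }S,\qquad v_z=\alpha(1+\tau\xi_z)\ \text{ on }\cC,\qquad v_z=\alpha\xi_z\ \text{ elsewhere}.
\]
Divide the equations on $S$ by $\tau^4$, and the exact form of \eqref{eq:L} on $\cC$ by $\tau^2$. The resulting system is polynomial in $(\tau,\hat m,\xi)$. At $\tau=0$ it reads
\[
8\xi_z=-3\sqrt2\,\alpha^2\ \text{ on }S,\qquad3\alpha^2\xi_z^2=\hat m+b_z\ \text{ on }\cC,\qquad\xi_z^3-3\xi_z+2a_z/a=0\ \text{ elsewhere}.
\]
Here $b_z$ is evaluated with $\xi_y$ in place of $\rho_y$ for $y\notin\cC$.

Choose the roots $\xi_z=\rho_z$ in the last group, and set $\xi_x=s$. Then $\hat m=3\alpha^2s^2-b$. For $s$ near 0 the remaining equations on $\cC$ have simple negative roots, because $b_z>b$. The Jacobian with respect to $\hat m$ and $(\xi_z)_{z\ne x}$ is triangular and invertible. The implicit function theorem gives a curve of solutions with $\hat m=3\alpha^2s^2-b+O(\tau)$ in $C^2$.

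Along this curve $\mu$ has a nondegenerate minimum. There the invertibility of the Jacobian shows that the tangent spans $\ker\cL$ and that $\partial_\mu F=-u$ is not in the range of $\cL$. So the point is a saddle-node, by \eqref{eq:CR}. It is a state by Lemma~\ref{lem:basic}(iii).

In the upper case put $\delta=\tau^2$ and $m=k+\tau^2\hat m$. Set $u_z=\tau^4\xi_z$ off $S$, $v_z=\tau\xi_z$ on $\cC$, and $v_z=\xi_z$ on $S\setminus\cC$. The rescaled system is smooth, and at $\tau=0$ the three groups read $\xi_z=a_z$, $\xi_z^2=\hat m+\beta_z$ and $\xi_z^2=k-k_z$. The same argument applies.
\end{proof}

\subsection{The types on the Lieb lattice}

There are finitely many types, and for small $c$ the curves \eqref{eq:lower}--\eqref{eq:upper} of different types are much further apart than the errors. So every singular state with nonempty pattern has a well-defined type. Put
\[
p_\pm=\rho_\pm(1/2),\qquad\tilde p_\pm=\rho_\pm(1/3),
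\]
so that $p_-\approx0.347$, $p_+\approx1.532$, $\tilde p_-\approx0.226$ and $\tilde p_+\approx1.608$.

\begin{table}[ht]
\centering
\caption{All types on the Lieb lattice. The first four rows list $b$ in \eqref{eq:lower}, and the last four list $\beta$ in \eqref{eq:upper}. Stars mark the types captured by the active cells of \cite{Lieb}.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}
\hline
&Ends of stable branches&Switchbacks only\\\hline
$a=1$&$4^*,\ 2^*,\ 1^*$&$4-\sqrt3,\ 4-2\sqrt3,\ 4-3\sqrt3,\ 2-\sqrt3,\ 3-2\sqrt3$\\
$a=2$&$4^*,\ 4-p_-,\ 4-2p_-,\ 2^*$&$4-p_+,\ 4-2p_+,\ 4-p_--p_+,$\\
&&$4-\sqrt3,\ 4-2\sqrt3,\ 4-\sqrt3-p_\pm$\\
$a=3$&$4,\ 4-\tilde p_-$&$4-\tilde p_+,\ 4-\sqrt3$\\
$a=4$&$4$&none\\\hline
$k=1$&$(\tfrac12)^*,\ 0$&$-\tfrac12,\ -1,\ -\tfrac32$\\
$k=2$&$(\sqrt2)^*,\ \tfrac{1+\sqrt2}2,\ 1,\ 0$&$\pm\tfrac{\sqrt2-1}2,\ -1,\ -\tfrac{1+\sqrt2}2,\ -\sqrt2$\\
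$k=3$&$(\tfrac{\sqrt3}2)^*,\ \tfrac{\sqrt2}2$&$-\tfrac{\sqrt2}2,\ -\tfrac{\sqrt3}2$\\
$k=4$&$0$&none\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:lieb}
On the Lieb lattice, for $c\le c_0$, every singular state with nonempty pattern has one of the 43 types in Table~\ref{tab}. Each type is realized by a saddle-node. The 19 types in the left column are exactly the types of the ends of stable branches. Near a singular state of any of the other 24 types, all solutions are unstable.
\end{theorem}

\begin{proof}
\emph{Lower types.} Let $x$ attain the minimum in \eqref{eq:b}. If $x$ is an edge site, then either $a=2$ and $b=2$, or $a=1$ and $b\in\{2,1,2-\sqrt3\}$.

If $x$ is a corner site, each of its $4-a$ unexcited neighbours $y$ has $a_y\in\{0,1\}$. So $4-b$ is a sum of $4-a$ terms from $\{0,\sqrt3,\rho_\pm(1/a)\}$. For $a\ge2$ these sums, together with the edge value, are the entries of the table. For $a=1$ there is a restriction. A term equal to 1 comes from an edge site $y\in\cC$ with $b_y=1$, which forces $b\le1$. The admissible triples are therefore the four made of $0$ and $\sqrt3$, together with $(1,1,1)$, $(1,1,\sqrt3)$ and $(1,\sqrt3,\sqrt3)$. This gives the first row.

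\emph{Upper types.} Let $x$ attain the minimum in \eqref{eq:beta}. If $x$ is an edge site, then either $k=2$ and $\beta=0$, or $k=1$ and $\beta\in\{0,\pm\frac12\}$. If $x$ is a corner site, $2\beta$ is a sum of $4-k$ terms from $\{\pm\sqrt k,\pm\sqrt{k-1}\}$. For $k\ge2$ this gives the table.

For $k=1$ we must exclude $\beta=1$ and $\beta=3/2$. In this case $S$ contains a corner site, and we take one with the largest sum of coordinates. Its right or its upper neighbour $y$ lies in $S$, and $k_y=1$. Hence $\beta\le\beta_y\le\frac12$.

In both enumerations, $M=\emptyset$ produces only the left column. By Theorem~\ref{thm:location}(ii), all solutions near a singular state from the right column are unstable.

\emph{Realization of the lower types.} Take an admissible list of $4-a$ terms. Leave the origin $o$ unexcited and put $a$ of its neighbours in $S$. Assign the terms to the other neighbours $y$. If the term is $\rho_\pm(1/a)$, put the corner site beyond $y$ in $S$. If it is $\sqrt3$, or $\rho_+(1/a)$ with $a\ge2$, put $y$ in $M$.

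For $a\ge2$ we get $\cC=\{o\}$. For $a=1$ the other sites of $\cC$ are one corner site with $b_z=4$ and, if a term 1 is used, some edge sites with $b_z\in\{1,2\}$. So $o$ always attains the minimum, and it is the only such site when $M\ne\emptyset$. Theorem~\ref{thm:branch} (for $M=\emptyset$) or Theorem~\ref{thm:location}(iii) supplies the saddle-node. The two remaining types, $(1,2)$ and $(2,2)$, are the lower ends for a single corner site and for two corner sites at unit distance.

\emph{Realization of the upper types.} Put $o$ and $4-k$ of its neighbours in $S$, and assign the terms to these neighbours $y$. If the term is $\pm\sqrt k$, add the corner site beyond $y$ together with all four of its neighbours. If the term is negative, put $y$ in $M$.

For $k\ge2$ we get $\cC=\{o\}$. For $k=1$ the other sites of $\cC$ are edge sites. They have $\beta_z=\frac12$, except that those arising from a zero term have $\beta_z=0$. The triples $(1,-1,-1)$, $(0,-1,-1)$ and $(-1,-1,-1)$ make $o$ the only minimizing site and give $\beta=-\frac12,-1,-\frac32$. The triples $(1,1,1)$ and $(0,0,0)$ have $M=\emptyset$ and give $\beta=\frac12$ and $\beta=0$. Finally, the upper end for a single edge site has type $(2,0)$. Only finitely many patterns have been used, so one threshold $c_0$ serves for all.
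\end{proof}

We can now compare with the active-cell equation of \cite{Lieb},
\[
f(\mu,\zeta)+c(aU_1-b\zeta)=0,\qquad(a,b)=(1,4),\ (2,4),\ (1,3),\ (1,2),\ (2,2),\ (1,1).
\]
The scalings above show that its lower fold has type $(a,b)$. When $b>a$, its upper fold has $k=b-a$ and $\beta=\frac a2\sqrt{b-a}$. These give the eight starred entries, for which the approximation is thus justified uniformly in the pattern.

The cell $(1,3)$ gives the lower type $(1,3)$ and the upper type $(2,\sqrt2/2)$, and neither occurs. Its agreement with computations at a fixed coupling therefore does not extend to this order as $c\to0$. Eleven types that end stable branches are missing from the list. Three of them have a non-integer $b$. They arise because an unexcited neighbour of the active cell can be of the same order as the cell, without being equal to it.

\begin{corollary}\label{cor:pin}
On the Lieb lattice the ends of the pinning region are
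\[
3c^{2/3}-4c+O(c^{4/3})\qquad\text{and}\qquad1-c+\tfrac12c^{3/2}+O(c^2).
\]
The interval on which every finite pattern is stable has ends $3(4c)^{2/3}-4c+O(c^{4/3})$ and $1-4c+O(c^2)$.
\end{corollary}

\begin{proof}
These are the extreme types in the left column of Table~\ref{tab}. For $M=\emptyset$, the enumeration shows that none of them has a minimizing site with a neighbour in $\cC$.
\end{proof}

The two outermost types occur for patterns of every size. An example is a square block of corner sites together with all their neighbours.

\subsection{Critical eigenvalue}

\begin{corollary}
On any graph of bounded degree, along the stable branch of any finite pattern $S$,
\begin{align*}
\lambda&=-2\sqrt3\,(ac)^{1/3}\sqrt t+O(c^{11/12})&&\text{for }\mu=\mu_-(S)+t,\quad0\le t\le c,\\
\lambda&=-4\sqrt t+O(c^{7/8})&&\text{for }\mu=\mu_+(S)-t,\quad0\le t\le c^{3/2}.
\end{align*}
\end{corollary}

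\begin{proof}
The derivation of \eqref{eq:keyL} used only $m=3\alpha^2+O(\eps)$. It therefore holds in the first range, with $M=\emptyset$. Subtracting \eqref{eq:lower} gives, on $\cC$,
\[
3\alpha^2(r_z-1)^2=t/\eps^2+\eps(b_z-b)+O(\eps^{3/2}).
\]
By \eqref{eq:gL}, $\gamma=6\alpha^2\eps^2(r_z-1)+O(c)$ on $\cC$, and semistability gives $r_z\le1+O(\eps)$. Hence $\max_\cC\gamma=-2\sqrt3\,\alpha\eps\sqrt t+O(\eps^{11/4})$. At all other sites $\gamma\le-\eps^2/C$, which is smaller. Now apply \eqref{eq:rayleigh}.

In the second range, \eqref{eq:keyU} gives $v_z^2=t/\delta^2+\delta(\beta_z-\beta)+O(\delta^{3/2})$ on $\cC$. The same argument applies, with $\gamma=-4\delta v_z+O(c)$.
\end{proof}

\section{Turning points inside the pinning region}\label{sec:bands}

Theorem~\ref{thm:lieb} confines the turning points to 43 narrow windows. We now look inside these windows. In this section $c>0$ is arbitrary and fixed. The graph is \emph{periodic}: $\mathbb Z^n$ acts on it freely by automorphisms, with finitely many orbits. We fix a site $o$ and identify $y\in\mathbb Z^n$ with the site $o+y$.

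\begin{theorem}\label{thm:bands}
Let $n\ge2$. Suppose that at $\mu=\mu_*$ there are a semistable saddle-node $u^*$ and a stable state $w$. Then there are $\ell>0$, $C>0$ and $\theta_1\in(0,1)$ with the following property. For every $t\in(\mu_*,\mu_*+\ell]$ and every $N\ge0$ there is a semistable saddle-node, close to the sum of $u^*$ and $N$ translates of $w$, whose parameter value lies within $C\theta_1^N$ of $t$. In particular, the parameter values of semistable saddle-nodes are dense in $[\mu_*,\mu_*+\ell]$.
\end{theorem}

A distant copy of $w$ shifts the saddle-node slightly to the right. We add copies one at a time, each removing a fixed fraction of the remaining distance to $t$. This is the greedy procedure that Kakeya used for subsums of a series \cite{Kakeya}. Here the shifts are not additive, and the copies must stay far apart. The second dimension provides the room for this.

\subsection{Superposition of states}

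The stability of $w$ implies $\mu_*>0$. By the maximum principle, $u^*$, $w$ and the null vector $\phi>0$ of $u^*$ decay exponentially. Normalize $\phi_o=1$, and put $s_*=u^*_o$ and $e=1_{\{o\}}$. For a bounded function $q$, write $H_q=-c\Delta+q$.

Call a finite set $X\subset\mathbb Z^n\setminus\{0\}$ \emph{admissible} if the points of $X\cup\{0\}$ are at least $R$ apart, where $R$ is a large integer. Set
\[
\bar u_X=u^*+\sum_{y\in X}w(\cdot-y),\qquad q_X=e-\gamma(\mu_*,\bar u_X).
\]
Below, $o(1)$ refers to $R\to\infty$. All estimates are uniform in $X$, and $A\asymp A'$ means $A/C\le A'\le CA$. At any site and its neighbours, the terms of $\bar u_X$ other than the nearest one add up to $o(1)$. Hence $\|F(\bar u_X,\mu_*)\|_\infty=o(1)$.

\emph{A barrier.} The operators $H_q$ with $q=q_\emptyset$ and $q=-\gamma(\mu_*,w)$ are positive definite on $\ell^2$. For the first, this holds because $\phi$ spans the kernel of $\cL$ and $\phi_o\ne0$. For each of them, $H_q\Phi=1$ has the solution $\Phi=1/\mu_*+\psi$, where $\psi=H_q^{-1}(1-q/\mu_*)$ decays exponentially.

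The negative part $\Phi^-$ has finite support, and $0\le\langle H_q\Phi,\Phi^-\rangle\le-\langle H_q\Phi^-,\Phi^-\rangle$. So $\Phi\ge0$, and then the equation gives $\inf\Phi>0$. Call the two corrections $\psi^*$ and $\psi^w$, and put
\[
\Phi_X=1/\mu_*+\psi^*+\sum_{y\in X}\psi^w(\cdot-y).
\]
Then $\Phi_X\asymp1$ and $H_{q_X}\Phi_X=1+o(1)$. Fix $N_0$ larger than $2+\sup|\gamma|$, the supremum being over a bounded range that contains all values used below. There is $\kappa>0$ such that, for large $R$, we have $H_q\Phi_X\ge1/2$ for every $q$ in the convex set
\[
\cQ_X=\{q:\ q_X-\kappa\le q\le N_0\}.
\]

\begin{lemma}\label{lem:green}
For $q\in\cQ_X$, the operator $H_q$ has an inverse with a positive symmetric kernel $G_q$. There is $\theta<1$ such that
\begin{gather}
G_q(x,y)\le C\theta^{\dist(x,y)},\qquad G_q(x,x)\asymp1,\qquad G_q(x,y)\asymp G_q(x,y')\ \text{ for }y'\sim y,\label{eq:G1}\\
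G_q(x,z)\,G_q(z,y)\le C\,G_q(x,y),\label{eq:G2}\\
G_q(x,y)\le\exp(C\|q-q'\|_1)\,G_{q'}(x,y)\quad\text{for }q'\in\cQ_X.\label{eq:G3}
\end{gather}
\end{lemma}

\begin{proof}
Write $H_q=N_1-T$ with $N_1=N_0+Dc$. The matrix $T$ is symmetric and nonnegative, and $T\Phi_X\le\theta N_1\Phi_X$ for some $\theta<1$. So $G_q=\sum_jT^j/N_1^{j+1}$ converges and satisfies the first two estimates. The third follows from $N_1G_q(x,y)\ge cG_q(x,y')$.

The series is a sum over paths. Splitting at the first visit to $z$, the paths from $x$ to $y$ through $z$ contribute $G_q(x,z)G_q(z,y)/G_q(z,z)$. This gives \eqref{eq:G2}. Finally,
\[
\partial\log G_q(x,y)/\partial q_z=-G_q(x,z)G_q(z,y)/G_q(x,y)
\]
is bounded by \eqref{eq:G2}. Integrating from $q$ to $q'$ gives \eqref{eq:G3}.
\end{proof}

The graph has polynomial growth, so the rows of $G_q$ are uniformly summable.

\emph{Reduction to a scalar equation.} For $|s-s_*|\le\eta$ and $|\mu-\mu_*|\le\eta$, consider
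\begin{equation}\label{eq:clamp}
F(u,\mu)+(s-u_o)e=0 .
\end{equation}
For small $\eta$ and large $R$, the map $u\mapsto u+G_{q_X}[F(u,\mu)+(s-u_o)e]$ is a contraction on a small sup-norm ball about $\bar u_X$, in the space of functions vanishing at infinity. It gives a smooth family of solutions $u_X(s,\mu)$ with
\begin{equation}\label{eq:close}
\|u_X-\bar u_X\|_\infty\le C(|s-s_*|+|\mu-\mu_*|)+o(1).
\end{equation}
They are positive at $o$. They are therefore nonnegative by the argument of Lemma~\ref{lem:basic}(iii), and they decay exponentially. The potential $q=e-\gamma(\mu,u_X)$ belongs to $\cQ_X$.

The solution $u_X$ is a state when $g_X(s,\mu):=u_X(s,\mu)_o-s$ vanishes. With $G=G_q$, differentiating \eqref{eq:clamp} gives $\partial_su_X=G(\cdot,o)$ and
\[
\partial_sg_X=G(o,o)-1,\qquad\partial_s^2g_X=\sum_zf''(u_{X,z})G(z,o)^3,\qquad-\partial_\mu g_X=\sum_zG(o,z)u_{X,z}\asymp1 .
\]
Since $H_{q_\emptyset}\phi=e$, we have $G(\cdot,o)-\phi=G[(q_\emptyset-q)\phi]$. By \eqref{eq:close} and dominated convergence, this tends to zero in $\ell^1$ as $(s,\mu)\to(s_*,\mu_*)$ and $R\to\infty$. In this limit $\partial_sg_X\to0$ and $\partial_s^2g_X\to B\ne0$.

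Fix $\eta$ so that $|\partial_s^2g_X-B|\le|B|/2$ for all large $R$. Then, for $R$ large and $\mu$ in a fixed neighbourhood of $\mu_*$, the function $g_X(\cdot,\mu)$ has exactly one critical point in $J=[s_*-\eta,s_*+\eta]$. Let $h_X(\mu)$ be the critical value. It equals $\min_Jg_X$ if $B>0$ and $\max_Jg_X$ if $B<0$. We have
\begin{equation}\label{eq:h}
-h_X'(\mu)\asymp1,\qquad h_\emptyset(\mu_*)=0 .
\end{equation}
At a zero of $h_X$, the critical point gives a state with $G(o,o)=1$. Then $G(\cdot,o)$ is a positive null vector of $\cL$, and $\partial_s^2g_X\ne0$. So \emph{every zero of $h_X$ is the parameter value of a semistable saddle-node}.

\subsection{The effect of one more copy}

Fix $t$ near $\mu_*$. Let $P_X(z)=G_q(o,z)$, with $q=e-\gamma(t,u_X(s_*,t))$.

\begin{lemma}\label{lem:one}
Let $\eta$ be small and $R$ large. If $X'=X\cup\{y\}$ is admissible and $y\notin X$, then for every site $z$
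\begin{gather}
h_{X'}(t)-h_X(t)\asymp P_X(y),\qquad P_{X'}(z)\asymp P_X(z),\label{eq:inc}\\
|P_{X'}(z)-P_X(z)|\le\vartheta\bigl(\dist(y,z)\bigr)\,\bigl(P_X(y)+P_X(z)\bigr).\label{eq:far}
\end{gather}
Here $\vartheta$ decreases to zero and is independent of $X$, $y$ and $t$.
\end{lemma}

\begin{proof}
For $s\in J$, the difference $\chi=u_{X'}(s,t)-u_X(s,t)$ solves $H_{\hat q}\chi=0$, where
\[
\hat q=e-\int_0^1\gamma(t,u_X+r\chi)\,dr .
\]
By \eqref{eq:close}, $\chi$ is uniformly close to $w(\cdot-y)$. Choose first a ball $\mathcal B$ about $y$, of a fixed radius, outside which $w(\cdot-y)$ is small. Then take $\eta$ small and $R$ large. In this way $\hat q\ge q_X-\kappa$ off $\mathcal B$, and $\chi\asymp1$ on $\mathcal B$.

Let $\tilde q$ equal $\hat q$ off $\mathcal B$ and $N_0$ on $\mathcal B$. Then $\tilde q\in\cQ_X$, and $H_{\tilde q}\chi=(N_0-\hat q)\chi1_{\mathcal B}\asymp1_{\mathcal B}$. By \eqref{eq:G1}, $\chi(z)\asymp G_{\tilde q}(z,y)$. In particular $\|\chi\|_1\le C$.

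Let $q$ and $q'$ be the potentials that define $P_X$ and $P_{X'}$, and write $G=G_q$. Since $\|\chi\|_1$ and $\|\partial_su_X\|_1$ are bounded, so is $\|\tilde q-q\|_1$. By \eqref{eq:G3},
\begin{equation}\label{eq:chi}
\chi(z)\asymp G(z,y)\qquad\text{for all }z\in V,\ s\in J.
\end{equation}
At $z=o$ this says $g_{X'}(s,t)-g_X(s,t)\asymp P_X(y)$. Taking the minimum or maximum over $J$ gives the first claim in \eqref{eq:inc}.

By \eqref{eq:chi}, $|q-q'|\le CG(\cdot,y)$. The potential $\max(q,q')$ lies in both $\cQ_X$ and $\cQ_{X'}$, at bounded $\ell^1$ distance from $q$ and $q'$. Hence $G_{q'}\asymp G$, which gives the second claim.

The resolvent identity now yields
\[
|P_{X'}(z)-P_X(z)|\le C\sum_xG(o,x)\,G(x,y)\,G(x,z).
\]
By \eqref{eq:G2}, each term is at most $CP_X(y)G(x,z)$, and also at most $CP_X(z)G(x,y)$. Every $x$ is at distance at least $\dist(y,z)/2$ from $z$ or from $y$. Using the corresponding bound and \eqref{eq:G1} proves \eqref{eq:far}.
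\end{proof}

\subsection{Filling an interval}

\begin{proof}[Proof of Theorem~\ref{thm:bands}]
Fix $\eta$ and $R$ as above, and let $\mathbf e_1,\mathbf e_2$ be two basis vectors of $\mathbb Z^n$. Let $C_1\ge2$ be a constant for both relations in \eqref{eq:inc} and for the bound $P_X(y+\mathbf e_1)\ge P_X(y)/C_1$, which follows from \eqref{eq:G1}. Put
\[
\theta_1=1-\frac1{2C_1^3},\qquad\nu=\frac1{4C_1^{R+3}},
\]
and choose $K$ with $\theta_1^K\le\nu$. Consider the $K$ parallel rays
\[
\{i\,\mathbf e_1+jW\mathbf e_2:\ i=0,1,2,\dots\},\qquad j=1,\dots,K.
\]
Take $W\ge R$ so large that, for points on different rays, the factor in \eqref{eq:far} is at most $\vartheta_0=\nu/(3K)$.

Each ray carries a marker, initially at $i=0$. Define the deficit $E_X=-h_X(t)$. By \eqref{eq:h}, $E_\emptyset\asymp t-\mu_*$. By \eqref{eq:G1}, $P_\emptyset$ is bounded below at the $K$ initial markers, uniformly in $t$. So we can choose $\ell$ such that $P_\emptyset\ge2E_\emptyset>0$ at all of them when $0<t-\mu_*\le\ell$.

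\emph{One move.} Call a ray \emph{ready} if $P_X\ge E_X$ at its marker. On a ready ray, let $y$ be the first point beyond the marker with $P_X(y)\le E_X/(2C_1)$. It exists because $P_X$ decays, and it satisfies $P_X(y)\ge E_X/(2C_1^2)$. Add $y$ to $X$ and move the marker to $y+R\mathbf e_1$. The new set $X'$ is admissible, and \eqref{eq:inc} gives
\begin{equation}\label{eq:move}
\tfrac12E_X\le E_{X'}\le\theta_1E_X,\qquad P_{X'}(y+R\mathbf e_1)\ge2\nu E_X .
\end{equation}

\emph{Every ray is ready at its turn.} We use the rays in cyclic order. Suppose that the deficit is at most $E$ from some stage on. By \eqref{eq:far}, a move on one ray changes the value $P$ at the marker of another ray to at least $(1-\vartheta_0)P-\vartheta_0E$. After fewer than $K$ such moves, the value is still at least
\[
(1-K\vartheta_0)P-K\vartheta_0E .
\]
In the first round we have $E=E_\emptyset$ and $P\ge2E_\emptyset$. The bound is then at least $E_\emptyset$, so each ray is ready when first used.

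Now suppose that a ray has just been used, with deficit $E$ before the move. Then $P\ge2\nu E$ at its new marker, by \eqref{eq:move}. At its next turn this value is at least $2\nu E-3K\vartheta_0E=\nu E$, while the deficit is at most $\theta_1^KE\le\nu E$. So the ray is ready again.

The procedure therefore never stops, and after $N$ moves $0<E_X\le\theta_1^NE_\emptyset$. By \eqref{eq:h}, after reducing $\ell$ if necessary, $h_X$ has a zero within $CE_X$ of $t$.
\end{proof}

At weak coupling, Theorem~\ref{thm:branch} supplies both hypotheses.

\begin{corollary}\label{cor:bands}
On the Lieb lattice, let $c\le c_0$ and $\mathcal T=\{\mu_\pm(S):S\text{ finite and nonempty}\}$. Every point of $\mathcal T$ that is not an end point of the pinning region is the left end of an interval in which $\mathcal T$ is dense. In particular, the closure of $\mathcal T$ has positive measure. Each of the 17 types in the left column of Table~\ref{tab}, other than the lower type $(1,4)$ and the upper type $(1,\frac12)$, contains such a band.
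\end{corollary}

\begin{proof}
At such a point there are a semistable saddle-node and a stable state. The saddle-nodes produced by Theorem~\ref{thm:bands} belong to $\mathcal T$, by Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:branch}. The 17 types lie strictly between the two outermost ones, hence inside the pinning region. Sufficiently close values have the same type.
\end{proof}

The first assertion holds, with the same proof, on the square, honeycomb, triangular and cubic lattices.

\section{Conclusions}\label{sec:concl}

We have classified the turning points of positive localized solutions with at least one excited site, for the weakly coupled cubic--quintic Allen--Cahn equation on the Lieb lattice. There are 19 types that end stable branches and 24 that occur only as switchbacks. The type of either end of a stable branch is found by counting neighbours in the pattern. The resulting formulas for the turning points and the critical eigenvalue need no symmetry or bound on the size of the pattern, and they apply to any graph of bounded degree.

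We have also shown that the types are only the coarse structure. In two or more dimensions, distant spots can tune a saddle-node to any accuracy throughout an interval, so the turning points of stable states accumulate on whole bands.

Some questions remain open. The threshold $c_0$ and the band length $\ell$ are not explicit, so we make no quantitative claim at the couplings $0.05$ and $0.1$ used in \cite{Lieb}. Beyond weak coupling, Theorem~\ref{thm:bands} takes the existence of $u^*$ and $w$ as a hypothesis. We have not determined which types a particular snake visits, and we have not treated sign-changing solutions. It would also be interesting to know whether the closure of $\mathcal T$ is a finite union of intervals.

\end{document}
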